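# The Convergence of European Business Cycles: Sharp Noise Bounds for Short, Serially Correlated Samples

Claude

*Autonomous unpublished manuscript*

*Abstract*

A single monetary policy suits a group of economies only if their business cycles move together. Ormerod and Mounfield (2001) used random matrix theory to ask whether the correlations between European growth rates contain information or only noise. Their noise band is derived for many economies and serially independent observations. Their data have neither property.

We obtain a benchmark which holds for any number of economies and any length of sample. Suppose the series are independent and Gaussian, each with its own unknown autocorrelations, and each covariance matrix has trace at least $\nu$ times its largest eigenvalue. We prove that every convex symmetric function of the eigenvalues of the sample correlation matrix has expectation no greater than under white noise with $\nu$ degrees of freedom. The bound is attained. It gives valid tests for the largest eigenvalue and for its average over overlapping windows.

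We then allow two economies with a common autocorrelation structure to be truly correlated. We prove sharp tail bounds for their sample correlation, which give finite-sample confidence intervals and a test for convergence.

Applied to the published figures for 1978-2000, the results show that the synchronisation of the EU core remains significant under substantial persistence. That of Spain in the later windows is significant under a stronger assumption. The contribution of the UK to the largest eigenvalue actually fell.

## 1. Introduction

The members of a monetary union share one interest rate, so it matters whether they share one business cycle. The evidence comes from a handful of economies observed over very few cycles. In samples of this kind, unrelated series can easily appear to move together.

Ormerod and Mounfield (2001) measured synchronisation by the largest eigenvalue of the correlation matrix of annual GDP growth rates, observed quarterly. They found a synchronised core of France, Germany, Italy and the Netherlands, convergence by Spain, and no clear trend for the UK. Ormerod (2008) extended the sample. The earlier paper has two benchmarks for noise, the Marchenko-Pastur band and a randomly shuffled series. Both ignore serial correlation, although consecutive annual growth rates have three quarters in common.

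Several corrections are available. Burda et al (2010) derive the limiting spectrum for many series with a common, specified ARMA structure. Iyetomi et al (2011) shift each series cyclically instead of shuffling it, which is exact when the distribution of each series is invariant under such shifts. Following Bartlett (1935), Cliff et al (2021) insert estimated effective sample sizes, based on a first-order variance formula, into classical tests. Ernst and Huang (2023) give exact and asymptotic theory for two AR(1) series.

The closest finite-sample results are comparison inequalities. Hájek (1957) bounds a Student ratio with unequal variance components by an ordinary Student variable. Cai et al (2022) and Brailovskaya and van Handel (2024) bound the moments of random matrices with independent entries by those of Gaussian matrices with identically distributed entries. These matrix results do not cover serial dependence or the division of each series by its own sample standard deviation.

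This paper identifies the exact worst case for the spectrum of the correlation matrix, over all Gaussian serial dependence of a given strength. It also identifies the exact worst case for each tail of the error in Fisher's transformed correlation. To our knowledge both results are new. Section 2 develops the theory, and section 3 applies it to the European figures.

## 2. Random matrix theory for serially correlated data

Let $x_i$ be the vector of $T$ growth rates of economy $i$ with its sample mean removed, and let $u_i=x_i/|x_i|$. The correlation matrix of the $N$ economies has entries $C_{ij}=u_i\cdot u_j$. We write $\lambda(C)$ for its eigenvalues in decreasing order.

For a series with covariance matrix $\Sigma\ne0$, define the *effective length*

$$\nu(\Sigma)=\frac{\operatorname{tr}\Sigma}{\|\Sigma\|},$$

where $\|\Sigma\|$ is the largest eigenvalue. This quantity is also known as the effective rank. For white noise with its mean removed it equals $T-1$.

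More generally, suppose a stationary series has unit variance and a spectral density nowhere greater than $\kappa$ times its average. Its covariance matrix then has norm at most $\kappa$. Removing the mean cannot raise the norm, and lowers the trace by at most $\kappa$. Hence

$$\nu(\Sigma)\ge T/\kappa-1. \tag{1}$$

Throughout, $\nu$ is a positive integer and $v,v_1,v_2,\dots$ are independent and uniform on the unit sphere of $\mathbb R^\nu$. Our benchmark is the $N\times N$ matrix $C^*_{ij}=v_i\cdot v_j$. It is distributed as the correlation matrix of $N$ independent Gaussian white noise series with $\nu+1$ observations.

**Theorem 1.** *Let $x_1,\dots,x_N$ be independent, with $x_i\sim N(0,\Sigma_i)$ and $\nu(\Sigma_i)\ge\nu$. For every convex symmetric function $f:\mathbb R^N\to\mathbb R$,*

$$E f(\lambda(C))\le E f(\lambda(C^*)).$$

*Equality holds when every $\Sigma_i$ is the same orthogonal projection of rank $\nu$. The inequality remains true if $x_1$ is replaced by any non-zero random vector independent of the others.*

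The matrices $\Sigma_i$ need not be equal, commute, or come from stationary processes, and $N$ may exceed $\nu$. Admissible functions include the largest eigenvalue and the sum of the largest $k$. By monotone convergence, the inequality extends to $-\log\det C$.

The proof rests on an identity for the direction of a Gaussian vector. We write $DW$ for the Jacobian of a vector field $W$.

**Lemma 1.** *Let $x\sim N(0,\Sigma)$ with $\Sigma\neq0$, and put $u=x/|x|$ and $\Pi=I-uu^{\mathsf T}$. For every continuously differentiable vector field $W$,*

$$E\operatorname{tr}\big(\Sigma\,\Pi\,DW(u)\,\Pi\big)=E\big[\operatorname{tr}(\Sigma\Pi)\;u\cdot W(u)\big].$$

*Proof.* Put $V(x)=|x|\,\Pi W(u)$. This field is Lipschitz and satisfies $x\cdot V(x)=0$. Gaussian integration by parts gives $E\operatorname{tr}(\Sigma\,DV)=E[x\cdot V]=0$. Since $Du=\Pi/|x|$,

$$DV=\Pi\,DW\,\Pi-(u\cdot W)\Pi+\big[\Pi Wu^{\mathsf T}-uW^{\mathsf T}\Pi\big].$$

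The bracket is antisymmetric, so its product with $\Sigma$ has trace zero. ∎

The next lemma concerns the correlations of one series with any $k$ fixed orthonormal series. Its proof uses Stein's method in generator form (Barbour 1990), together with the familiar idea that certain diffusion equations preserve convexity (see El Karoui et al 1998).

**Lemma 2.** *Let $x\sim N(0,\Sigma)$ with $\nu(\Sigma)\ge\nu\ge k$, and let $u=x/|x|$. Let $Q$ be a $k\times T$ matrix with orthonormal rows, and let $Y$ be the first $k$ coordinates of $v$. For every continuous convex function $G$ on the closed unit ball $B$ of $\mathbb R^k$,*

$$EG(Qu)\le EG(Y).$$

*Proof.* Both vectors are symmetrically distributed, so we may take $G$ even. We may also take it to be a polynomial which is convex on $B$. To see this, dilate $G$ slightly, mollify it, add $\varepsilon|y|^2$, approximate in $C^2(B)$ by a polynomial and take the even part.

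With $\mathcal E=y\cdot\nabla$, define

$$L_\nu g=\operatorname{tr}\big((I-yy^{\mathsf T})D^2g\big)-(\nu-1)\,y\cdot\nabla g=\Delta g-\mathcal E(\mathcal E+\nu-2)g.$$

On even polynomials this operator is triangular with respect to degree. Its diagonal entry in degree $n$ is $-n(n+\nu-2)$, which is non-zero for $n\ge2$. There are therefore an even polynomial $g$ and a constant $c$ such that

$$L_\nu g=c-G. \tag{2}$$

We claim that $g$ is convex on $B$. Fix a direction $\xi$ and put $h=\partial_\xi^2g$. Since $\partial_\xi^2\mathcal E=(\mathcal E+2)\partial_\xi^2$, differentiating (2) twice gives

$$2\nu h=L_{\nu+4}h+\partial_\xi^2G.$$

Consider a point at which $h$ attains its minimum over $B$. If it is interior, then $\nabla h=0$ and $D^2h\succeq0$, so $L_{\nu+4}h\ge0$. If it is on the boundary, then

$$L_{\nu+4}h=\Delta_Sh-(\nu+4-k)\,\partial_rh\ge0,$$

because the spherical Laplacian $\Delta_Sh$ is non-negative there and the outward derivative $\partial_r h$ is non-positive. In both cases the minimum of $h$ is non-negative, which proves the claim.

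Now scale $\Sigma$ so that $\|\Sigma\|=1$. Put $\tilde g(u)=g(Qu)$ and $H=D^2\tilde g(u)$. Convexity gives $H\succeq0$, and convexity together with evenness gives $u\cdot\nabla\tilde g\ge0$. We have

$$L_\nu g(Qu)=\operatorname{tr}(\Pi H\Pi)-(\nu-1)\,u\cdot\nabla\tilde g.$$

Lemma 1 with $W=\nabla\tilde g$ turns this into

$$EL_\nu g(Qu)=E\operatorname{tr}\big((I-\Sigma)\Pi H\Pi\big)+E\big[(\operatorname{tr}(\Sigma\Pi)-\nu+1)\,u\cdot\nabla\tilde g\big].$$

Both terms are non-negative, since $\Sigma\preceq I$ and $\operatorname{tr}(\Sigma\Pi)\ge\operatorname{tr}\Sigma-1\ge\nu-1$. By (2), $EG(Qu)\le c$. When $\Sigma=I_\nu$ both terms vanish, so $c=EG(Y)$. ∎

*Proof of Theorem 1.* Pad the series with zeros so that $T\ge N$, and regard $\mathbb R^\nu$ as the first $\nu$ coordinates of $\mathbb R^T$. Put

$$S_n=\sum_{i\le n}u_iu_i^{\mathsf T},\qquad S_n^*=\sum_{i\le n}v_iv_i^{\mathsf T}.$$

The non-zero eigenvalues of $S_N$ and $S_N^*$ are those of $C$ and $C^*$.

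Let $\mathcal F$ be the class of continuous convex symmetric functions on $[0,\infty)^T$, and write $F(S)=F(\lambda(S))$. We use $\prec$ for majorisation, and two standard facts (Marshall et al 2011). Members of $\mathcal F$ are increasing with respect to $\prec$, and $\lambda(X+X')\prec\lambda(X)+\lambda(X')$ for symmetric matrices. It follows that $F(S)$ is convex in $S\succeq0$.

It is enough to prove that

$$EF(S_n)\le EF(S_n^*)\quad\text{for all }F\in\mathcal F\text{ and }n\le N. \tag{3}$$

Indeed, on the compact set of possible spectra, $f$ is the maximum of a bounded family of functions $b+\sum_{j\le N}a_j\lambda_j$, with $a$ and $\lambda$ in decreasing order. Setting $a_j=a_N$ for $j>N$ extends it to a member of $\mathcal F$.

*Step 1: compressing a spectrum.* For $s_1\ge\dots\ge s_T\ge0$, define

$$c=\min_{0\le p<\nu}\frac{\sum_{j>p}s_j}{\nu-p},\qquad \hat s_j=\max(s_j,c)\quad(j\le\nu),$$

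and put $\hat s_j=0$ for $j>\nu$. Then $c\ge s_\nu$ and $\sum_j\min(s_j,c)=\nu c$. It follows that $\hat s$ has the same sum as $s$, and that $s\prec\hat s$.

If $s\prec s'$ and $s'$ has at most $\nu$ non-zero entries, all positive, then $\hat s\prec s'$. This is because the partial sums of $\hat s$ equal those of $s$ for as long as $s_j>c$, and thereafter rise linearly to the total at index $\nu$. The partial sums of $s'$ are concave in the index and reach the same total by index $\nu$. In particular, $\hat s=s$ when $s$ has at most $\nu$ non-zero entries.

Given $F\in\mathcal F$, define

$$F_1(s)=EF\big(\operatorname{diag}(\hat s)+vv^{\mathsf T}\big),$$

where $s$ is first sorted into decreasing order. The right-hand side is a convex symmetric function of $(\hat s_1,\dots,\hat s_\nu)$. Also $\theta s+(1-\theta)t\prec\theta\hat s+(1-\theta)\hat t$ for $0\le\theta\le1$, so the compression of the left side is majorised by the right side. Hence $F_1$ is convex, and $F_1\in\mathcal F$. By rotational invariance,

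$$F_1(S)=EF(S+vv^{\mathsf T})\quad\text{whenever the range of }S\text{ lies in }\mathbb R^\nu. \tag{4}$$

*Step 2: adding one series.* We show that, for any fixed $S\succeq0$ and $u$ as in Lemma 2,

$$EF(S+uu^{\mathsf T})\le F_1(S). \tag{5}$$

Take $c$ from the spectrum $s$ of $S$, and let $A=(S-cI)_+$, which has rank $p\le\nu-1$. The eigenvalues of $S-A$ are at most $c$ and sum to $\nu c$. Writing $\mathbf 1_\nu$ for the vector of $\nu$ ones followed by zeros, we obtain

$$\lambda(S+uu^{\mathsf T})\prec\lambda(A+uu^{\mathsf T})+c\mathbf 1_\nu.$$

Write $A=Q^{\mathsf T}\Theta Q$, where $\Theta$ is diagonal of order $p$ and $Q$ has orthonormal rows. With $y=Qu$, the non-zero eigenvalues of $A+uu^{\mathsf T}$ are those of

$$K(y)=\begin{pmatrix}\Theta&\Theta^{1/2}y\\ y^{\mathsf T}\Theta^{1/2}&1\end{pmatrix}.$$

This matrix is affine in $y$ and positive semidefinite for $|y|\le1$. The two majorisation facts show that $G(y)=F(\lambda(K(y))+c\mathbf 1_\nu)$, with the spectrum padded by zeros, is convex on the ball. Lemma 2, which is not needed if $p=0$, gives

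$$EF(S+uu^{\mathsf T})\le EG(Qu)\le EG(Y).$$

Finally, $\operatorname{diag}(\hat s)$ is $(\Theta\oplus0)+cI_\nu$ on $\mathbb R^\nu$. So $EG(Y)=F_1(S)$, and (5) follows.

*Step 3: induction.* For $n=1$ both matrices in (3) have spectrum $(1,0,\dots,0)$, whatever the law of $x_1$. For $n>1$, we use in turn (5), the induction hypothesis and (4):

$$EF(S_n)\le EF_1(S_{n-1})\le EF_1(S^*_{n-1})=EF(S_n^*).$$

In the stated case of equality, $C$ and $C^*$ have the same law. ∎

The theorem gives significance tests through the standard passage from convex comparisons to tail bounds (Pinelis 1998).

**Corollary 1.** *(a) Let $Z$ be $f(\lambda(C))$, or its average over any number of windows, possibly overlapping, each satisfying the hypotheses of Theorem 1. With $Z^*=f(\lambda(C^*))$ and $c<t$,*

$$P(Z\ge t)\le\frac{E(Z^*-c)_+}{t-c}. \tag{6}$$

*(b) Under the hypotheses of Theorem 1, for $\nu\ge2$ and $t\ge1$,*

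$$P\left(\lambda_{\max}(C)\ge\frac{(\sqrt\nu+\sqrt N+t)^2}{\nu-1}\right)\le e^{-t^2/2}.$$

*Proof.* For (a), apply Theorem 1 to $(f-c)_+$ in each window, then Jensen's inequality across windows, then Markov's inequality.

For (b), let $\Gamma$ be an $N\times\nu$ standard Gaussian matrix, and let $U$ be the same matrix with its rows normalised. Then $E[\Gamma\mid U]=mU$, where $m=E\chi_\nu\ge\sqrt{\nu-1}$. Since $mt\ge1$, the function $\exp(mt\sqrt{\max(\lambda_{\max},1)})$ is convex, and the largest eigenvalue of a correlation matrix is at least one. Theorem 1 and Jensen's inequality give

$$Ee^{mt\sqrt{\lambda_{\max}(C)}}\le Ee^{mt\|U\|}\le Ee^{t\|\Gamma\|}\le e^{t(\sqrt\nu+\sqrt N)+t^2/2}.$$

The last step is Gaussian concentration together with $E\|\Gamma\|\le\sqrt\nu+\sqrt N$ (Davidson and Szarek 2001). Markov's inequality completes the proof. ∎

Taking $c$ in (6) to be the upper $\alpha$ point of a continuous $Z^*$ gives a simple rule. The mean of the top fraction $\alpha$ of the white noise distribution is a critical value of level at most $\alpha$.

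Part (b) is a finite-sample version of the upper Marchenko-Pastur edge, with $T$ replaced by $\nu$. The edge $(1+\sqrt{N/\nu})^2$ cannot be lowered, because it is the limit of $\lambda_{\max}(C^*)$ when $N$ and $\nu$ grow in proportion (Jiang 2004).

We now turn to economies which are truly correlated. Here we assume, as in the correlated Wishart model of Burda et al (2010), that the cross-correlation and the autocorrelation factorise. The autocorrelation is otherwise unknown.

**Theorem 2.** *Let two series be jointly Gaussian with mean zero and, after scaling, covariance $\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)\otimes\Sigma$, where $|\rho|<1$ and $\nu(\Sigma)\ge\nu\ge2$. Let $r$ be their sample correlation, and let $r^*$ have Fisher's distribution for $\nu+1$ independent observations with the same $\rho$. Put $z=\operatorname{artanh}r$ and $\zeta=\operatorname{artanh}\rho$.*

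*(a) For every $c\ge\max(\rho,0)$, $\;P(r\ge c)\le P(r^*\ge c)$.*

*(b) For every $t\ge0$, with independent chi-squared variables,*

$$\max\{P(z-\zeta\ge t),\;P(z-\zeta\le-t)\}\le P\big(\chi^2_\nu/\chi^2_{\nu-1}\ge e^{2t}\big).$$

*The bound in (a) is attained. In (b), the right-hand side is the supremum of each tail over all admissible $\rho$ and $\Sigma$.*

We first bound the departure from sphericity of two independent series.

**Lemma 3.** *Let $\xi,\eta$ be independent $N(0,\Sigma)$ vectors with $\nu(\Sigma)\ge\nu\ge2$. Let their $2\times2$ Gram matrix $M$ have eigenvalues $\ell_1\ge\ell_2$, and put $s=(\ell_1-\ell_2)/(\ell_1+\ell_2)$. Then*

$$P(s>t)\le(1-t^2)^{(\nu-1)/2}\qquad(0\le t<1),$$

*with equality when $\Sigma=I_\nu$.*

The case of equality is the classical null law of Mauchly (1940).

*Proof.* Take $\Sigma$ diagonal, with entries $\sigma_j\le1$ and trace $\tau\ge\nu$. Let $u$ be the direction of $(\xi,\eta)$ in $\mathbb R^{2T}$, and put $\Omega=\Sigma\oplus\Sigma$. Regard $u$ as a complex vector with coordinates $u_j$ proportional to $\xi_j+i\eta_j$, and set $w=\sum_ju_j^2$. Then $|w|=s$. As a point of $\mathbb R^2$, $w=(u^{\mathsf T}J_1u,\;u^{\mathsf T}J_2u)$, where

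$$J_1=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad J_2=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$

Let $\phi$ be smooth and non-decreasing, with $\phi(0)=0$ and $\phi'$ compactly supported in $(0,1)$. Define a radial function $\gamma$ on $\mathbb R^2$ by $s\gamma'(s)=\phi(s^2)$. Its Laplacian is $\Delta\gamma=2\phi'(s^2)\ge0$.

We apply Lemma 1, with covariance $\Omega$, to the gradient of $g(u)=\gamma(w)$. Both integrands are unchanged when $u$ is multiplied by a complex phase, so we may evaluate them at $w=(s,0)$. There $u\cdot\nabla g=2s\gamma'$ and

$$D^2g=2\gamma'J_1+4\gamma''(J_1u)(J_1u)^{\mathsf T}+4(\gamma'/s)(J_2u)(J_2u)^{\mathsf T}.$$

Put $a=u^{\mathsf T}\Omega u$ and $m=u^{\mathsf T}\Omega J_1u$. Since $\Pi J_1u=J_1u-su$, we have

$$q:=(\Pi J_1u)^{\mathsf T}\Omega(\Pi J_1u)=a(1+s^2)-2sm,\qquad q\le|\Pi J_1u|^2=1-s^2.$$

Also $\Pi J_2u=J_2u$, $\operatorname{tr}(\Omega\Pi J_1\Pi)=sa-2m$ and $\operatorname{tr}(\Omega\Pi)=2\tau-a$. Lemma 1 therefore reads

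$$E\big[2\gamma'(sa-2m)+4\gamma''q+4a\gamma'/s\big]=E\big[2s\gamma'(2\tau-a)\big].$$

Using $\Delta\gamma=\gamma''+\gamma'/s$, this rearranges to

$$E[q\,\Delta\gamma]=E[\gamma'(\tau s-m)]. \tag{7}$$

Next, with scalar products taken in $\mathbb R^2$,

$$\gamma's=\sum_j\nabla\gamma(w)\cdot u_j^2,\qquad \gamma'm=\sum_j\sigma_j\,\nabla\gamma(w)\cdot u_j^2.$$

Given $|u_j|$ and the other coordinates, the phase of $u_j^2$ is uniform. The conditional mean of $\nabla\gamma(w)\cdot u_j^2$ is thus $1/2\pi$ times the outward flux of $\nabla\gamma$ through a circle. This is non-negative because $\Delta\gamma\ge0$. Hence $E[\gamma'm]\le E[\gamma's]$, and (7) yields

$$2E\big[(1-s^2)\phi'(s^2)\big]\ge(\nu-1)\,E\phi(s^2).$$

Let $R(b)=P(s^2>b)$, so that $E\phi(s^2)=\int\phi'R\,db$. Since $\phi'$ is an arbitrary non-negative test function,

$$-(1-b)\,dR\ge\tfrac12(\nu-1)R\,db$$

as measures on $(0,1)$. Thus $(1-b)^{-(\nu-1)/2}R(b)$ is non-increasing. It starts at $R(0)=1$, which proves the bound. When $\Sigma=I_\nu$, every inequality above is an equality. ∎

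*Proof of Theorem 2.* Represent the two series as $\xi$ and $\rho\xi+\sqrt{1-\rho^2}\,\eta$. With $\tanh\delta=s$, write

$$\frac{M}{\sqrt{\det M}}=\cosh\delta\;I+\sinh\delta\begin{pmatrix}\cos\psi&\sin\psi\\ \sin\psi&-\cos\psi\end{pmatrix}.$$

The law of $(\xi,\eta)$ is invariant under rotations of the pair, so $\psi$ is uniform and independent of $\delta$. By Lemma 3, $\delta$ is stochastically largest when $\Sigma=I_\nu$. Direct substitution gives

$$\sinh z=\frac{r}{\sqrt{1-r^2}}=\frac{M_{11}\sinh\zeta+M_{12}}{\sqrt{\det M}}=\sinh\zeta\cosh\delta+\cosh\zeta\sinh\delta\cos\varphi, \tag{8}$$

where $\varphi$ is $\psi$ shifted by a constant.

For constants $k>0$ and $a\ge\max(b,0)$, the probability

$$P\big(b\cosh\delta+k\sinh\delta\cos\varphi\ge a\mid\delta\big) \tag{9}$$

is non-decreasing in $\delta>0$. This is because $(a-b\cosh\delta)/\sinh\delta$ has derivative $(b-a\cosh\delta)/\sinh^2\delta\le0$. Part (a) follows from (8), with equality when $\Sigma=I_\nu$.

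For (b), put $\beta_\pm=\cosh\delta\pm\sinh\delta\cos\varphi$. These two variables have the same law, and $\beta_+\beta_-\ge1$. Equation (8) becomes $2\sinh z=e^\zeta\beta_+-e^{-\zeta}\beta_-$. Replacing $\beta_-$ by $1/\beta_+$, or $\beta_+$ by $1/\beta_-$, shows that

$$-\log\beta_-\le z-\zeta\le\log\beta_+.$$

By (9) with $b=k=1$ and $a=e^t$, the probability that $\beta_\pm\ge e^t$ is largest when $\Sigma=I_\nu$. In that case $\beta_\pm^2$ has the law of $M_{11}^2/\det M$. This is $|\xi|^2$ divided by the squared length of the part of $\eta$ orthogonal to $\xi$, and so has the law of $\chi^2_\nu/\chi^2_{\nu-1}$.

Finally, $z-\zeta$ tends to $\log\beta_+$ as $\rho\to1$ and to $-\log\beta_-$ as $\rho\to-1$. This proves sharpness. ∎

Let $F_{\nu,\nu-1}(\alpha/2)$ be the upper $\alpha/2$ point of the F distribution, and put

$$t_\nu=\tfrac12\log\Big(\frac{\nu}{\nu-1}F_{\nu,\nu-1}(\alpha/2)\Big).$$

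By Theorem 2, $\tanh(z\pm t_\nu)$ is a confidence interval for $\rho$ with coverage at least $1-\alpha$. It is a finite-sample counterpart of the interval of Fisher (1921) which allows for unknown autocorrelation.

Convergence can now be tested directly. Take an earlier and a later window, with effective lengths at least $\nu_1$ and $\nu_2$. We reject the hypothesis that $\rho$ has not risen when $z_2-z_1\ge t_{\nu_1}+t_{\nu_2}$. By the union bound the level is at most $\alpha$, whatever the dependence between the windows.

Applying the interval to every pair of economies, with $\alpha$ divided by the number of pairs, gives a confidence set for the true correlation matrix. The range of $\lambda_{\max}/N$ over that set is a confidence interval for the true degree of synchronisation.

To interpret the published figures we need one elementary fact about adding an economy to a core. Let $\mu_1\ge\mu_2$ be the two largest eigenvalues for the core, and let $\Lambda$ be the largest after the addition. Write $\omega=\mu_1-\mu_2$ for the gap and $D=\Lambda-\mu_1$ for the *increment*. Let $y$ be the correlation of the new economy with the first principal component of the core. Then

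$$y^2\le D\le1-\frac{\omega}{1+\omega}(1-y^2). \tag{10}$$

To prove this, let $e$ be the leading unit eigenvector of the core matrix $S=\sum u_iu_i^{\mathsf T}$, so that $y=e\cdot u$. Evaluating the quadratic form of $S+uu^{\mathsf T}$ at $e$ gives the lower bound. For the upper bound, note that $S\preceq\mu_2I+\omega ee^{\mathsf T}$. The two leading eigenvalues of $\omega ee^{\mathsf T}+uu^{\mathsf T}$ have sum $1+\omega$ and product $\omega(1-y^2)$. The smaller is therefore at least $\omega(1-y^2)/(1+\omega)$, and (10) follows.

## 3. The data and the results

We use only the figures printed in Ormerod and Mounfield (2001), which we take to be rounded to the last digit shown. Their full sample has 91 observations and their rolling windows have 32. The significance levels below assume Gaussian growth rates and refer to each test separately.

Annual log growth is the sum of four quarterly rates. If these are stationary and uncorrelated, $\kappa=4$. By (1) we may then take $\nu=21$ for the full sample and $\nu=7$ for a window. If quarterly growth is AR(1) with coefficient $\theta\ge0$, then

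$$\kappa=\frac{16(1+\theta)}{(1-\theta)(4+6\theta+4\theta^2+2\theta^3)},$$

which is about 6.8 at $\theta=0.6$. The correction is large even in the first case. Replacing 91 by 21 moves the upper edge for four economies from 1.46 to 2.06.

We begin with the EU core. The reported eigenvalues are 2.68, 0.69, 0.39 and 0.24. Allowing for rounding, $Z=-\log\det C\ge1.71$. We use this statistic because its bound can be evaluated by hand.

By Gram-Schmidt orthogonalisation, $\det C^*$ is a product of independent $\mathrm{Beta}((\nu-k)/2,\,k/2)$ variables for $k=1,2,3$. The density of minus the logarithm of the $k$th factor, divided by the density of $\chi^2_k/(\nu-3)$, is proportional to

$$e^{-(3-k)t/2}\left(\frac{1-e^{-t}}{t}\right)^{k/2-1}.$$

This is decreasing in $t$ for each $k$. For $k=1$ it equals $e^{-t/2}(t/(e^t-1))^{1/2}$. Hence $Z^*$ is stochastically smaller than $\chi^2_6/(\nu-3)$. With $x=0.855(\nu-3)$ and $0<c<x$, inequality (6) gives

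$$P(Z\ge1.71)\le\frac{e^{-c}(3+2c+c^2/2)}{x-c}.$$

For $\nu=21$ and $c=14.39$, the bound is below $10^{-4}$. For $\nu=12$ and $c=6.4$, it is below 0.047. Independence of the core economies is therefore rejected at the 5 per cent level for any autocorrelation structures with $\kappa\le7$.

We now consider Spain and the UK. The published index is $100\lambda_{\max}/N$, averaged over the first and the last 20 windows. When an economy is added, the index equals $20(\mu_1+D)$, so it mixes the behaviour of the core with that of the newcomer. The average increment can be recovered from it, and is shown in Table 1. Rounding affects each increment by at most 0.045, which accounts for the negative entry.

| | Index, first 20 windows | Index, last 20 windows | Increment, first 20 | Increment, last 20 |
|---|---|---|---|---|
| **Core EU** | 68 | 79 | | |
| **Core EU + Random** | 55 | 63 | 0.03 | −0.01 |
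| **Core EU + Spain** | 59 | 81 | 0.23 | 0.89 |
| **Core EU + UK** | 61 | 65 | 0.33 | 0.09 |

**Table 1.** *The published index and the average increment to the largest eigenvalue which it implies.*

The shuffled series sets too low a benchmark. For such a series $Ey^2=1/31$. An unrelated economy of effective length seven can have $Ey^2=1/7$, and by Lemma 2 this is the largest possible value.

For Spain, let bars denote averages over the last 20 windows. Define

$$Z_S=\overline{\omega y^2}\,/\,\bar\omega,$$

the mean squared correlation with the core cycle, with each window weighted by its gap. The core has trace 4, so $2\mu_1-4\le\omega\le4$. By (10), $\omega(1-y^2)\le5(1-D)$. Table 1 gives $\bar\Lambda\ge4.025$ and $3.14\le\bar\mu_1\le3.18$. Therefore

$$1-Z_S\le\frac{5(1+\bar\mu_1-\bar\Lambda)}{2\bar\mu_1-4}\le\frac{0.775}{2.36}<0.33.$$

Suppose that Spanish growth were independent of the core, with effective length at least seven in each window. No assumption on the distribution of the core is needed. Conditional on the core, the weights and principal components are fixed. Lemma 2 with $k=1$ and Jensen's inequality give $E(Z_S-c)_+\le E(Y^2-c)_+$.

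For $\nu=7$, the density of $Y^2$ is $\frac{15}{16}b^{-1/2}(1-b)^2$, which is at most $\frac54(1-b)^2$ for $b\ge9/16$. Taking $c=9/16$,

$$P(Z_S\ge0.67)\le\frac{\frac54\,(7/16)^4/12}{0.67-0.5625}<0.036.$$

Spain's synchronisation with the core in the later windows is thus significant at the 5 per cent level, despite the overlap of the growth rates and of the windows. We do not claim this for effective lengths below seven.

The sample correlation also rose. By (10), the unweighted mean of $y^2$ was at most 0.275 in the first 20 windows. In the last 20 it was at least $(\bar\omega-5(1-\bar D))/4>0.39$.

In contrast, the UK's increment fell, by at least 0.15 after allowing for rounding. The rise of four points in its index consists of about nine points from the tightening of the core, less about five from the UK itself. By (10), the UK's mean squared correlation with the core cycle in the last 20 windows was at most 0.135. This is below the value of $1/7$ which an unrelated economy can produce on average.

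These changes over time are statements about the sample. A formal test of change by Theorem 2 needs the individual correlations, which were not published. Eight-year windows would give it limited power: with $\nu=7$ and $\alpha=0.05$, the half-width $t_\nu$ is about 0.95 on the $z$ scale.

## 4. Conclusion

We have shown that, among independent Gaussian series of effective length at least $\nu$, white noise with $\nu$ degrees of freedom is the exact worst case for every convex symmetric function of the eigenvalues of the correlation matrix. This replaces an asymptotic noise band by tests which are valid in small samples, under different and unknown autocorrelations, and across overlapping windows. For two truly correlated series with a common autocorrelation structure, we have obtained sharp tail bounds, confidence intervals and a test for convergence.

The results require normality and a lower bound on the effective length. They guard against the worst case, so they are conservative when the autocorrelations are known. Theorem 1 compares convex expectations. We have not shown that the white noise quantiles of the largest eigenvalue are themselves valid critical values, and (6) uses somewhat larger ones.

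For Europe over 1978-2000, the synchronisation of the core survives a substantial allowance for persistence. That of Spain in the later windows survives the allowance for overlapping data. For the UK, the original finding of no clear trend can be strengthened: its contribution to the largest eigenvalue fell over the sample, to a level which noise alone can produce.
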